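\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Multidimensional $q$-Normal distributions]{On the existence of $q$-Normal distributions in $n$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Looking for a three dimensional $q$-Normal distribution, Szab\l owski put the $q$-Hermite polynomials into the Kibble--Slepian formula and found that the resulting function takes negative values. We prove that distributions with the intended marginals do exist. For every positive definite correlation matrix $R$ of any size $n$, and for all $q$ close to $1$, there is a probability density whose two dimensional marginals are exactly the $q$-Poisson--Mehler densities prescribed by $R$. These laws converge to $N(0,R)$ as $q\to1$. We also determine how large the dimension can be. The matrices for which such a density exists asymptotically fill the set of all correlation matrices if and only if $(1-q)\log n\to0$. When $(1-q)\log n$ is large, it gives the exact order of the factor by which the correlations must be divided in the worst case. We close with some open questions.
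\end{abstract}

\maketitle

\section{Introduction}

The Poisson--Mehler formula expands the bivariate Normal density in Hermite polynomials, and the formula of Kibble \cite{Kibble} and Slepian \cite{Slepian} (the KS formula) does the same in $n$ dimensions. The first of these has a $q$-analogue, due to Rogers, which is again a probability density. This bivariate $q$-Normal law has compact support and tends to the Normal law as $q\to1$. It describes pairs of $q$-Gaussian operators \cite{BKS} and the two dimensional distributions of Bryc's stationary fields \cite{Bryc1}, and it is used in nuclear spectroscopy \cite{KV}. Are these bivariate laws the marginals of an $n$ dimensional distribution with a prescribed correlation matrix?

For the correlation matrix of a Markov chain they are, see \cite{BKS,Sz1}. For a general $3\times3$ matrix Szab\l owski \cite{Sz2} proposed a $q$-analogue $f_{3D}$ of the KS formula. It has the right marginals, but he showed that it can be negative, and he asked about other parameters and higher dimensions. The defect does not disappear as $q\to1$. Bryc \cite{Bryc2} proved that, for every $q<1$, the ordered moments of three $q$-Gaussian operators can be those of a random vector only if the correlations satisfy Bell's inequality, and the same obstruction applies to $f_{3D}$ (Remark \ref{bell}). A positive three dimensional density was later found in \cite{Sz3}, but it has different marginals. As far as we know, the existence question itself has remained open. The general theory of the marginal problem offers a dual criterion \cite{Kellerer} and sufficient conditions in terms of uniform bounds on densities \cite{GKZ}. The latter do not help near $q=1$, where the Poisson--Mehler kernel varies by a factor exponential in $1/(1-q)$.

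We show that the answer is positive for every positive definite matrix, in every dimension, once $q$ is close to $1$ (Theorem \ref{exist}). More precisely, let $\varepsilon_n(q)$ be the smallest lower bound on the eigenvalues of an $n\times n$ correlation matrix that guarantees existence. Theorem \ref{main} states that, with $t=(1-q)\log n$ and absolute constants $c,C>0$,
\begin{equation*}
\frac{c\,t}{\log(2+1/t)}\le\frac{\varepsilon_n(q)}{1-\varepsilon_n(q)}\le C\,(t^{1/11}+t)
\end{equation*}
for all $n\ge3$ and $0\le q<1$. So the critical dimension is exponential in $1/(1-q)$. The exponent $1/11$ is not claimed to be optimal, and our densities are given by a construction rather than by a closed formula.

The proof has three parts. First, a kernel that mixes the classical and the $q$-Hermite polynomials turns a Gaussian vector into a solution with an exponentially small absolute error. Second, the tails, where the marginals are smaller than this error, are built separately. This is possible because the large deviation rate of the bivariate law is convex and satisfies a three point inequality that comes from the $q$-Gaussian operators. Third, convexity lets us remove a small relative error exactly.

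Several tools are borrowed. Truncation of a Gaussian vector is the standard way to bound the Grothendieck constant of the complete graph \cite{NRT,CW}, and our lower bound for large $t$ follows directly from the matching lower bound of \cite{AMMN}. The passage from three to $n$ variables by Helly's theorem is familiar in constraint satisfaction \cite{vBD}. For small $t$ our lower bounds use Bell's inequality \cite{Bell}, Maurey's sampling argument, and a fourth moment obstruction of the kind used for rank correlation matrices in \cite{WWW} (see \cite{WZ} for the final result on that problem).

Section \ref{aux} fixes the notation, lists the known facts that we need and describes the bivariate law for $q$ near $1$. The results are in Section \ref{results} and open questions are in Section \ref{open}. The longer proofs are collected in Section \ref{proofs}.

\section{Notation and auxiliary results}\label{aux}

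Throughout, $0\le q<1$ and $n\ge3$. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $[m]_q=1+q+\dots+q^{m-1}$, $[m]_q!=\prod_{j=1}^m[j]_q$ and $(a)_\infty=\prod_{j\ge0}(1-aq^j)$. The $q$-Hermite polynomials are given by $H_{-1}=0$, $H_0=1$ and
\begin{equation*}
H_{m+1}(x|q)=xH_m(x|q)-[m]_qH_{m-1}(x|q).
\end{equation*}
For $q=1$ this defines the classical polynomials $H_m(x)$. The normalized polynomials $\varphi_m(x)=\varphi_m(x|q)=H_m(x|q)/\sqrt{[m]_q!}$ satisfy
\begin{equation}\label{rec}
x\varphi_m=\sqrt{[m+1]_q}\,\varphi_{m+1}+\sqrt{[m]_q}\,\varphi_{m-1},
\end{equation}
and so, by induction, $|\varphi_m(x)|\le(1+|x|)^m$ for $x\in\mathbb{C}$.

We identify $S(q)=[-2/\sqrt{1-q},2/\sqrt{1-q}]$ with $J=[-\pi/2,\pi/2]$ through $x=2\sin u/\sqrt{1-q}$. The semicircle law $\omega$ and the $q$-Normal law $\mu$ are
\begin{equation*}
\omega(du)=\tfrac2\pi\cos^2u\,du,\qquad\mu(du)=(q)_\infty\,|(-qe^{2iu})_\infty|^2\,\omega(du).
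\end{equation*}
The density of $\mu$ in the variable $x$ is denoted by $f_N(x|q)$. A \emph{correlation matrix} is a real positive semidefinite matrix $R=(\rho_{ij})$ with unit diagonal.

\begin{lemma}\label{known}
Let $|\rho|<1$.

i) The $\varphi_m$ form an orthonormal basis of $L^2(\mu)$. For $x,y\in S(q)$ corresponding to $u,v\in J$,
\begin{equation*}
M_\rho(x,y):=\sum_{m\ge0}\rho^m\varphi_m(x)\varphi_m(y)=\frac{(\rho^2)_\infty}{|(\rho e^{i(u-v)})_\infty(-\rho e^{i(u+v)})_\infty|^2}.
\end{equation*}

ii) For every positive definite correlation matrix $R$ there are self-adjoint elements $\mathbf X_i$, with spectrum $S(q)$, of a von Neumann algebra with a tracial state $\tau$, such that
\begin{equation*}
\tau\big(f(\mathbf X_i)g(\mathbf X_j)\big)=\iint f(x)g(y)M_{\rho_{ij}}(x,y)\,\mu(dx)\mu(dy)
\end{equation*}
for $i\ne j$ and all bounded Borel functions $f,g$.

iii) For real $g$ and $z_0$,
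\begin{gather*}
H_m(g)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}(z_0+iy)^me^{(z_0+iy-g)^2/2}\,dy,\\
\sum_{m\ge0}\frac{\rho^m}{m!}H_m(g)^2=(1-\rho^2)^{-1/2}e^{\rho g^2/(1+\rho)}.
\end{gather*}
If $(G,G')$ is a standard Normal pair with correlation $r$, then $\E H_m(G)H_l(G')=\delta_{ml}\,m!\,r^m$.

iv) There are real numbers $a_{ij}$ and an $n\times n$ correlation matrix $R$ such that
\begin{equation*}
\sum_{i<j}a_{ij}\rho_{ij}\ge c\log n\max_{x\in[-1,1]^n}\sum_{i<j}a_{ij}x_ix_j>0.
\end{equation*}
\end{lemma}

\begin{proof}
For i) see \cite[Theorem 1.10]{BKS} or \cite[Section 13.1]{Ismail}. Assertion ii) follows from \cite[Propositions 2.3 and 2.9]{BKS} for polynomials, and extends by $L^2$ continuity. Assertion iii) is classical, see \cite{Ismail}. Assertion iv) is the lower bound of \cite{AMMN} for the Grothendieck constant of the complete graph; the maximum is attained at a vertex of the cube.
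\end{proof}

Put $T_\rho(x,dy)=M_\rho(x,y)\mu(dy)$. These are Markov kernels, reversible with respect to $\mu$, and $T_\rho T_{\rho'}=T_{\rho\rho'}$. The \emph{bivariate $q$-Normal law} is $\mu_\rho(dx,dy)=\mu(dx)T_\rho(x,dy)$. Expanding monomials in the $H_m(x|q)$ shows that its mixed moments are polynomials in $(q,\rho)$, equal to the Gaussian moments at $q=1$. In particular, if $(X,X')\sim\mu_\rho$, then $\E X^2=1$, $\E XX'=\rho$ and
\begin{equation}\label{mom}
\E X^4=2+q,\qquad\E X^3X'=(2+q)\rho,\qquad\E X^2X'^2=1+(1+q)\rho^2.
\end{equation}

We denote the marginals of a measure $\nu$ on $S(q)^n$ by $\nu_i$, $\nu_{ij}$, $\nu_{ijk}$. We call $\nu$ a \emph{$q$-Normal law with matrix $R$} if $\nu$ is a probability measure and
\begin{equation*}
\nu_{ij}=\mu_{\rho_{ij}}\quad\text{for all }i\ne j.
\end{equation*}
If such a law exists, we say that $R$ is \emph{$q$-admissible}. Our main object is
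\begin{multline*}
\varepsilon_n(q)=\inf\{\varepsilon\in(0,1]:\ \text{every $n\times n$ correlation matrix}\\ R\succeq\varepsilon\,\Id\text{ is $q$-admissible}\}.
\end{multline*}

\begin{remark}\label{noise}
Let $R^{(r)}=rR+(1-r)\Id$, so that the off-diagonal entries are multiplied by $r$. The correlation matrices that are $\succeq\varepsilon\,\Id$ are exactly the matrices $R^{(1-\varepsilon)}$, where $R$ runs over all correlation matrices.

If $\nu$ is a $q$-Normal law with matrix $R$ and $0\le s<1$, then $\nu T_s^{\otimes n}$ is a $q$-Normal law with matrix $R^{(s^2)}$. Its density is $\prod_if_N(x_i|q)$ times the continuous, strictly positive function $\int\prod_iM_s(z_i,x_i)\,\nu(dz)$.
\end{remark}

For $q$ near $1$ we write $q=e^{-\lambda}$ and assume $\lambda\le\lambda_0$, where $\lambda_0\le1/2$ is a sufficiently small absolute constant. Then $\lambda/2\le1-q\le\lambda$. Powers of $\lambda$ will be harmless, so we write
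\begin{equation*}
A\lesssim B\quad\text{if}\quad A\le\lambda^{-C}B,
\end{equation*}
and $A\approx B$ if $A\lesssim B\lesssim A$. We write $O^*(B)$ for a quantity whose modulus is $\lesssim B$. An absolutely continuous measure on $J^k$ is identified with its density with respect to $\omega^{\otimes k}$.

We split $J$ into $L=\lceil\lambda^{-3}\rceil$ consecutive intervals $B_1,\dots,B_L$ of $\omega$-measure $1/L$, called \emph{cells}. Their lengths are at most $C\lambda$. We put $\omega_\alpha=L\,\omega|_{B_\alpha}$.

The following functions do not depend on $q$:
\begin{gather*}
F_\rho(y)=y^2+2\sum_{k\ge1}\frac{\rho^k(1-\cos ky)}{k^2},\qquad I_\rho(u,v)=F_\rho(u-v)+F_{-\rho}(u+v),\\
I(u)=2u^2,\qquad D_\rho(u,v)=I_\rho(u,v)-I(u),\qquad m_\rho(u)=\arcsin(\rho\sin u).
\end{gather*}
If $x$ corresponds to $u$, then
\begin{equation}\label{xu}
x^2/4\le I(u)/\lambda\le2x^2.
\end{equation}
Assertion i) below is a uniform version of the usual dilogarithmic asymptotics of $q$-products, which was applied to this kernel, for example, in \cite{GNV}.

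\begin{lemma}\label{rate}
Let $|\rho|,|\rho'|<1$ and $u,v,w\in J$. In i) and v) assume that $\lambda\le\lambda_0$ and $|\rho|\le q$.

i) $\mu(u)\approx e^{-I(u)/\lambda}$, $\ \mu_\rho(u,v)\approx e^{-I_\rho(u,v)/\lambda}$, and $\ T_\rho(u,v)\approx e^{-D_\rho(u,v)/\lambda}$.

ii) On $J^2$ the function $I_\rho$ is symmetric, convex and $4\pi$-Lipschitz in each variable. Its square root is Lipschitz with constant $\sqrt{2/(1-|\rho|)}$, and
\begin{equation}\label{two}
\frac{I(u)+I(v)}{1+|\rho|}\le I_\rho(u,v)\le\frac{I(u)+I(v)}{1-|\rho|}.
\end{equation}

iii) $D_\rho(u,m_\rho(u))=0$, and
\begin{equation*}
(v-m_\rho(u))^2\le D_\rho(u,v)\le\tfrac14\big(\partial_vD_\rho(u,v)\big)^2\le\frac2{1-|\rho|}D_\rho(u,v).
\end{equation*}

iv) $D_{\rho\rho'}(u,w)=\min_{v\in J}\,[D_\rho(u,v)+D_{\rho'}(v,w)]$.

v) $\mu_{q^2\rho}\approx\mu_\rho$ and $T_q(u,v)\lesssim1$. If $u,v$ lie in the same or in adjacent cells, then $T_q(u,v)\approx1$.
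\end{lemma}

\begin{proof}
i) We have $-\log(a)_\infty=\sum_ka^k/(k(1-q^k))$, and $0\le(1-e^{-y})^{-1}-y^{-1}\le1$ for $y>0$. Hence, for $|a|\le q$,
\begin{equation*}
|\log(a)_\infty+\Li_2(a)/\lambda|\le\log\frac1{1-q}.
\end{equation*}
Moreover
\begin{equation}\label{tail}
\sum_k(1-q^k)/k^2\le C\lambda\log(1/\lambda).
\end{equation}
The estimate for $\mu$ now follows from $\Li_2(1)+2\re\Li_2(-e^{2iu})=2u^2$. The other two follow from Lemma \ref{known} i) and $\Li_2(\rho^2)=2\Li_2(\rho)+2\Li_2(-\rho)$.

ii) The function $F_\rho$ is even, $F_\rho(0)=0$, and
\begin{equation*}
F_\rho''(y)=1+\frac{1-\rho^2}{1-2\rho\cos y+\rho^2}\in\Big[\frac2{1+|\rho|},\frac2{1-|\rho|}\Big].
\end{equation*}
This gives convexity, \eqref{two}, and $|F_\rho'|\le2\pi$ on $[-\pi,\pi]$. On the whole plane $I_\rho$ is nonnegative and its Hessian is at most $4/(1-|\rho|)$. Therefore $|\nabla I_\rho|^2\le8I_\rho/(1-|\rho|)$, which is the bound for $\sqrt{I_\rho}$.

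iii) We have $F_\rho'(y)=2\arg(e^{iy}-\rho)$, and so
\begin{equation*}
\partial_vD_\rho(u,v)=2\arg\big(e^{2iv}-2i\rho e^{iv}\sin u-\rho^2\big),
\end{equation*}
with the continuous branch that vanishes at the origin. Along the curve $v=m_\rho(u)$ the bracket equals $1-\rho^2$. Thus $m_\rho(u)$ minimizes the convex function $D_\rho(u,\cdot)$. The minimum is $0$, as we see by using i) in $T_\rho(u,J)=1$ and letting $\lambda\to0$. The inequalities follow from $2\le\partial_v^2D_\rho\le4/(1-|\rho|)$.

iv) Use i) in $T_\rho T_{\rho'}=T_{\rho\rho'}$ and let $\lambda\to0$.

v) By \eqref{tail}, $|I_{qr}-I_r|\le C\lambda\log(1/\lambda)$ whenever $|r|\le1$. Also $I_1(u,u)=F_{-1}(2u)=I(u)$. It remains to apply i), the inequality $D_q\ge0$ and the Lipschitz bound.
\end{proof}

\section{Main results}\label{results}

We start with a kernel built of both families of Hermite polynomials. For $0<s<1$, $g\in\mathbb R$ and $x\in S(q)$ let
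\begin{equation*}
\Lambda_s(g,x)=\sum_{m\ge0}\frac{s^m}{\sqrt{m!\,[m]_q!}}H_m(g)H_m(x|q).
\end{equation*}
By Lemma \ref{known} i), iii) and the Cauchy--Schwarz inequality the series converges absolutely. The same assertions give
\begin{gather}
\int\Lambda_s(g,x)\mu(dx)=1,\qquad\int\Lambda_s(g,x)^2\mu(dx)=\frac{e^{s^2g^2/(1+s^2)}}{\sqrt{1-s^4}},\label{L1}\\
\E\,\Lambda_s(G,x)\Lambda_s(G',y)=M_{s^2r}(x,y),\label{L2}
\end{gather}
where $(G,G')$ is a standard Normal pair with correlation $r$. If $\Lambda_s$ were nonnegative, we could apply it to each coordinate of a Gaussian vector and the problem would be solved. It is not, since $\int x\Lambda_s(g,x)\mu(dx)=sg$ is unbounded. However, it is positive on a large set.

\begin{proposition}\label{positive}
There is an absolute constant $c_0>0$ with the following property. Let $\lambda\le\lambda_0$ and $\delta:=1-s^2\ge\lambda^{1/3}$. Then $\Lambda_s(g,x)>0$ for all $g\in\mathbb R$ and $x\in S(q)$ such that
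\begin{equation*}
s(|g|+|x|)\le c_0\,\delta^2\lambda^{-1/2}.
\end{equation*}
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\begin{remark}
Let $G\sim N(0,R^{(1/s^2)})$. Expanding $\E\prod_i\Lambda_s(G_i,x_i)$ term by term gives the formal series
\begin{equation*}
\sum_{(k_{ij})}\ \prod_{i<j}\frac{\rho_{ij}^{k_{ij}}}{k_{ij}!}\prod_{i=1}^n\sqrt{\frac{k_i!}{[k_i]_q!}}\,H_{k_i}(x_i|q),\qquad k_{ij}=k_{ji}\ge0,\quad k_i=\sum_{j\ne i}k_{ij}.
\end{equation*}
This is the $q$-analogue of the KS formula behind our construction. In contrast to \cite{Sz2}, the coefficients stay classical and the \emph{orthonormal} Hermite polynomials are replaced by the orthonormal $q$-Hermite ones. We will not need the convergence of this series.
\end{remark}

The next result will provide the tails. It says that a rare value of one or two coordinates can be completed to a vector in which every remaining pair takes a less rare value. For a given matrix $R$ we abbreviate $I_{ij}=I_{\rho_{ij}}$ and $D_{ij}=D_{\rho_{ij}}$.

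\begin{proposition}\label{extend}
Let $R\succeq\varepsilon\,\Id$ be an $n\times n$ correlation matrix, where $\varepsilon>0$, and let $\eta>0$.

i) For all $u_1,u_2\in J$ there are $u_3,\dots,u_n\in J$ such that $I_{kl}(u_k,u_l)\le I_{12}(u_1,u_2)$ for all $k\ne l$.

ii) If $u_1,u_2$ are interior points of $J$, $D_{12}(u_1,u_2)\ge\eta$ and $D_{12}(u_2,u_1)\ge\eta$, then there are $u_3,\dots,u_n\in J$ such that
\begin{equation*}
I_{kl}(u_k,u_l)\le I_{12}(u_1,u_2)-\varepsilon\eta/8\quad\text{for all pairs }\{k,l\}\ne\{1,2\}.
\end{equation*}

iii) If $D_{12}(u_1,u_2)\le\eta$, $D_{13}(u_1,u_3)\le\eta$ and $I(u_1)\ge256\,\eta/\varepsilon^3$, then
\begin{equation*}
I_{23}(u_2,u_3)\le I(u_1)-\eta.
\end{equation*}
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

Thirdly, a solution with a small relative error can be made exact.

\begin{proposition}\label{stable}
There is an absolute constant $C_1$ with the following property. Let $\lambda\le\lambda_0$, let $|\rho_{ij}|\le q$ for $i\ne j$, and let $\nu$ be a positive measure on $J^n$ such that
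\begin{equation*}
|\nu_{ij}-\mu_{\rho_{ij}}|\le\theta\mu_{\rho_{ij}}\quad(i\ne j),\qquad\theta\le\lambda^{C_1}n^{-2}.
\end{equation*}
Then there is a $q$-Normal law with matrix $R^{(q^2)}$ at total variation distance $O^*(n^2\theta)$ from $\nu T_q^{\otimes n}$.
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

Together these three facts give sufficient conditions for admissibility. From now on
\begin{equation*}
t=(1-q)\log n.
\end{equation*}

\begin{proposition}\label{suff}
i) There is an absolute constant $C_2$ such that, if $\lambda\le\lambda_0$, $R\succeq\varepsilon\,\Id$ is an $n\times n$ correlation matrix, $\varepsilon>0$ and
\begin{equation}\label{cond}
\varepsilon^{10}\ge C_2\lambda\log(n/\lambda),
\end{equation}
then there is a $q$-Normal law with matrix $R^{(q^2)}$. If $n$ and $\varepsilon$ are fixed, $q\to1$ and $R\to R_0$, these laws can be chosen to converge weakly to $N(0,R_0)$.

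ii) For all $0\le q<1$ we have $1-\varepsilon_n(q)\ge c/(1+t)$.
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

In the other direction we have the following necessary conditions.

\begin{proposition}\label{nec}
Let $0\le q<1$.

i) If $0<\varepsilon\le1$ and the $3\times3$ matrix with all correlations equal to $-(1-\varepsilon)/2$ is $q$-admissible, then $\varepsilon\ge c(1-q)$.

ii) $\varepsilon_n(q)\ge c\min\{1,\ t/\log(2+1/t)\}$.

iii) $1-\varepsilon_n(q)\le C/t$.
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

We can now prove the two theorems announced in the Introduction.

\begin{theorem}\label{exist}
For every positive definite $n\times n$ correlation matrix $R$ there is $q_R<1$ with the following property. For each $q\in(q_R,1)$ there is a continuous, strictly positive function $K_q$ on $S(q)^n$ such that
\begin{equation*}
K_q(x_1,\dots,x_n)\prod_{i=1}^nf_N(x_i|q)
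\end{equation*}
is a probability density whose $(i,j)$ marginal, for all $i\ne j$, equals
\begin{equation*}
f_N(x_i|q)f_N(x_j|q)\sum_{m\ge0}\frac{\rho_{ij}^m}{[m]_q!}H_m(x_i|q)H_m(x_j|q).
\end{equation*}
As $q\to1$ these laws converge weakly to $N(0,R)$.
\end{theorem}

\begin{proof}
Let $2\varepsilon$ be the least eigenvalue of $R$. For $q$ close to $1$ we have $R^{(q^{-4})}\succeq\varepsilon\,\Id$, and \eqref{cond} holds. Proposition \ref{suff} i) gives $q$-Normal laws with matrices $R^{(q^{-2})}$ that converge to $N(0,R)$. Apply $T_q$ to each coordinate and use Remark \ref{noise}. This moves each coordinate by $\sqrt{2(1-q)}$ in $L^2$, so the limit is unchanged.
\end{proof}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for all $n\ge3$ and $0\le q<1$, with $t=(1-q)\log n$,
\begin{equation*}
\frac{c\,t}{\log(2+1/t)}\le\frac{\varepsilon_n(q)}{1-\varepsilon_n(q)}\le C\,(t^{1/11}+t).
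\end{equation*}
\end{theorem}

\begin{proof}
The lower bound follows from Proposition \ref{nec} ii) if $t\le1$, and from ii) and iii) together if $t\ge1$.

Let $t_0$ be a small absolute constant. For $t\ge t_0$ the upper bound follows from Proposition \ref{suff} ii). For $t\le t_0$ we have $\lambda\le\lambda_0$ and
\begin{equation*}
\lambda\log(n/\lambda)\le2t+C\lambda^{10/11}\le Ct^{10/11}.
\end{equation*}
So \eqref{cond} holds with $\varepsilon=Ct^{1/11}$. By Proposition \ref{suff} i) and Remark \ref{noise},
\begin{equation*}
\varepsilon_n(q)\le1-q^2(1-\varepsilon)\le\varepsilon+2\lambda\le Ct^{1/11}\le1/2.\qedhere
\end{equation*}
\end{proof}

The theorem locates the thresholds at once.

\begin{corollary}
Let $n\ge3$ and $q\in[0,1)$ vary along any sequence.

i) $\varepsilon_n(q)\to0$ if and only if $(1-q)\log n\to0$.

ii) $\varepsilon_n(q)\to1$ if and only if $(1-q)\log n\to\infty$. In all cases $1-\varepsilon_n(q)$ lies between two absolute multiples of $1/(1+(1-q)\log n)$.

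iii) Fix $\varepsilon\in(0,1)$, and let $N(q)$ be the largest dimension in which all correlation matrices $R\succeq\varepsilon\,\Id$ are $q$-admissible. Then $(1-q)\log N(q)$ stays bounded away from $0$ and $\infty$ as $q\to1$.
\end{corollary}

\begin{remark}\label{bell}
Theorem \ref{exist} covers matrices for which the function $f_{3D}$ of \cite{Sz2} is not a density for any $q<1$. Let all three correlations equal $\rho\in(-1/2,-1/3)$. If $f_{3D}$ were a density, then \cite[Proposition 1 i)]{Sz2} would give $\E(X_2|X_1,X_3)=\rho(X_1+X_3)/(1+\rho)$, and this quantity leaves $S(q)$ with positive probability. This is the obstruction found by Bryc \cite{Bryc2}. It also shows that the laws in Theorem \ref{exist} cannot in general have linear regressions on two coordinates. Their regressions on one coordinate are the expected ones: $\E(H_m(X_j|q)\mid X_i)=\rho_{ij}^mH_m(X_i|q)$.
\end{remark}

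\section{Open Problems}\label{open}

\begin{enumerate}
\item For small $t$ the two bounds in Theorem \ref{main} do not match. What is the true order of $\varepsilon_n(q)$? Is it $1-q$ when $n$ is fixed?

\item Can the set of $q$-admissible $3\times3$ matrices be described explicitly, at least for $q=0$?

\item The two dimensional marginals do not determine the law. Is there a choice given by a closed formula, or a choice that is consistent under taking marginals?

\item Consider a stationary correlation sequence whose spectral density is smooth and strictly positive. Is the corresponding infinite matrix $q$-admissible for $q$ close to $1$?

\item Split the coordinates into two groups, as in a Bell experiment, and prescribe only the marginals of pairs that meet both groups. Does the dependence on $n$ disappear, as it does in Grothendieck's inequality?
\end{enumerate}

\section{Proofs}\label{proofs}

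\begin{proof}[Proof of Proposition \ref{positive}]
Consider the entire function
\begin{equation*}
\Phi(z,x)=\sum_{m\ge0}\frac{z^m\varphi_m(x)}{\sqrt{m!}},\qquad(z,x)\in\mathbb C^2,
\end{equation*}
which for $q=1$ would be $e^{zx-z^2/2}$. We first control its logarithm and then use a saddle point.

\emph{Step 1: a zero-free region.} Fix a complex $x$ with $|x|\le4\lambda^{-1/2}$, and write $\Phi'=\partial_z\Phi$. For a function $p$ on $[0,\infty)$ let $\hat p$ be the operator that multiplies the coefficient of $z^m$ by $p(\lambda m)$. Let $b(y)=\sqrt{y/(1-e^{-y})}$, so that $\sqrt{m/[m]_q}=b(\lambda m)/b(\lambda)$. Comparing coefficients shows that \eqref{rec} is equivalent to
\begin{equation}\label{ode}
\Phi'=x\,\hat p_1\Phi-z\,\hat p_2\Phi,\qquad p_1(y)=\frac{b(y+\lambda)}{b(\lambda)},\quad p_2(y)=\frac{b(y+2\lambda)}{b(y+\lambda)}.
\end{equation}

The function $b$ is holomorphic and has no zeros in a neighbourhood of the sector $\Sigma=\{\zeta:|\im\zeta|\le1+\re\zeta\}$, and on $\Sigma$ its modulus is comparable to $(1+|\zeta|)^{1/2}$. So for $p\in\{p_1,p_2\}$ we have $|p(\zeta)|\le C(1+|\zeta|)^{1/2}$ on $\Sigma$. Cauchy's formula gives, for $y\ge0$,
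\begin{equation}\label{cauchy}
p(y)=p(0)-\frac1{2\pi i}\int_{\partial\Sigma}\frac{p(\zeta)}\zeta\,\frac y{y-\zeta}\,d\zeta.
\end{equation}
For $\zeta\in\partial\Sigma$ we have $|\zeta|\ge1/\sqrt2$, and one of the numbers $\vartheta=e^{\pm3\pi i/8}$ satisfies $\re(\vartheta\zeta)\le-|\zeta|/3$. With this $\vartheta$,
\begin{equation}\label{resolvent}
\frac y{y-\zeta}=\vartheta\int_0^\infty e^{w\vartheta\zeta}\,ye^{-w\vartheta y}\,dw.
\end{equation}

Suppose that $|\Phi'|\le\beta|\Phi|$ in a disc $|z|\le r$, where $\lambda\beta r\le1/10$. By Gronwall's inequality $|\Phi(z')|\le e^{\beta|z-z'|}|\Phi(z)|$ for $z,z'$ in this disc. Since $\Phi(0)=1$, the function $\Phi$ has no zeros there.

The multiplier $ye^{-w\vartheta y}$ transforms $\Phi(z)$ into $\lambda z'\Phi'(z')$, where $z'=ze^{-\lambda w\vartheta}$. As $\re\vartheta>0$, the point $z'$ lies in the disc and $|z'-z|\le\lambda wr$. Hence $|\lambda z'\Phi'(z')|\le e^{w/10}|\Phi(z)|$. By \eqref{resolvent}, the multiplier $y/(y-\zeta)$ transforms $\Phi$ into a function bounded by $6|\Phi|/|\zeta|$. By \eqref{cauchy}, $|\hat p\Phi|\le C_0|\Phi|$ with an absolute constant $C_0\ge1$. All interchanges of sums and integrals here are justified by absolute convergence. Now \eqref{ode} gives
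\begin{equation}\label{improve}
|\Phi'|\le C_0(|x|+r)|\Phi|\quad\text{for }|z|\le r.
\end{equation}

Take $\beta=6C_0\lambda^{-1/2}$ and $r_0=\lambda^{-1/2}/(60C_0)$. The set of $r\in[0,r_0]$ such that $|\Phi'|\le\beta|\Phi|$ for $|z|\le r$ is closed, and it contains $0$ because $\Phi'(0)=x$. It is also open, because \eqref{improve} improves $\beta$ to $5\beta/6$. So it contains $r_0$.

Thus $W=\Phi'/\Phi$ is holomorphic and bounded by $\beta$ for $|z|<r_0$, $|x|<4\lambda^{-1/2}$. The function $\partial_zW$ is invariant under $(z,x)\mapsto(-z,-x)$, and its value at the origin is $-\sqrt{2/(1+q)}=-1+O(\lambda)$. Cauchy's estimates therefore give
\begin{equation}\label{second}
|\partial_zW+1|\le C\lambda(1+|x|^2+|z|^2)\quad\text{for }|z|\le r_0/2,\ |x|\le3\lambda^{-1/2}.
\end{equation}
This range of $x$ contains $S(q)$.

\emph{Step 2: the saddle point.} Let $x\in S(q)$. By Lemma \ref{rate} i), v) and \eqref{xu} we have $M_q(x,x)\lesssim e^{2x^2}$. The Cauchy--Schwarz inequality gives, for every complex $z$,
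\begin{equation}\label{global}
|\Phi(z,x)|\le\sum_m\frac{|z|^m|\varphi_m(x)|}{\sqrt{m!}}\lesssim\exp\Big(x^2+\frac{|z|^2}{2q}\Big).
\end{equation}
Since $\lambda\le\delta/2$, we have $s^2/q\le1-\delta/2$. So we may sum the integrals in Lemma \ref{known} iii) and obtain, for any real $z_0$,
\begin{equation}\label{integral}
\sqrt{2\pi}\,\Lambda_s(g,x)=\int_{\mathbb R}\Phi\big(s(z_0+iy),x\big)e^{(z_0+iy-g)^2/2}\,dy.
\end{equation}

Put $f(z)=\log\Phi(sz,x)+(z-g)^2/2$, $P=|g|+|x|$ and $K=c_1s^{-1}\sqrt{\delta/\lambda}$. If $c_1$ is a small absolute constant and $c_0\le c_1$, then \eqref{second} gives
\begin{equation*}
|f''(z)-\delta|\le\delta/100\quad\text{for }|z|\le2K.
\end{equation*}
Our assumptions also give
\begin{equation}\label{PK}
P^2/\delta^2\le(c_0/c_1)^2\,\delta K^2,\qquad\delta K^2\ge c_1^2\lambda^{-1/3}.
\end{equation}
We take $c_0/c_1$ small. The function $f$ is real on the real axis, $f(0)\ge0$, and $|f'(0)|=|sx-g|\le P$. Hence $f$ has a real critical point $z_0$ with $|z_0|\le2P/\delta\le K$ and $f(z_0)\ge-P^2/\delta$. We use this $z_0$ in \eqref{integral}.

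For $|y|\le K$ we have $|f(z_0+iy)-f(z_0)+\delta y^2/2|\le\delta y^2/200$. So the integral over $|y|\le K$ has real part at least
\begin{equation*}
e^{f(z_0)}\int_{-K}^K\big(2e^{-\delta y^2/2}-e^{-0.99\,\delta y^2/2}\big)\,dy\ge e^{-P^2/\delta},
\end{equation*}
because $\delta K^2$ is large. By \eqref{global} the integrand in \eqref{integral} is $O^*(\exp(CP^2/\delta^2-\delta y^2/4))$. So the integral over $|y|>K$ is $O^*(\exp(CP^2/\delta^2-\delta K^2/4))$. By \eqref{PK} its modulus is less than $e^{-P^2/\delta}$ when $c_0/c_1$ and $\lambda_0$ are small. Since $\Lambda_s(g,x)$ is real, it is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
i) First let $n=3$. The assertion does not involve $q$, so we may take $\lambda$ as small as we like. Take the operators of Lemma \ref{known} ii). For $i=1,2$ let $P_i$ be the spectral projection of $\mathbf X_i$ for the cell containing $u_i$. Let $Q_\alpha$ be the spectral projection of $\mathbf X_3$ for $B_\alpha$. Since $\sum_\alpha Q_\alpha=1$, there is $\alpha$ with
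\begin{equation*}
|\tau(P_1Q_\alpha P_2)|\ge\tau(P_1P_2)/L.
\end{equation*}
By the trace property, $\tau(P_1Q_\alpha P_2)=\tau(P_2P_1\cdot P_1Q_\alpha)=\tau(Q_\alpha P_2\cdot P_2P_1)$. The Cauchy--Schwarz inequality gives
\begin{equation*}
|\tau(P_1Q_\alpha P_2)|^2\le\tau(P_1P_2)\,\tau(P_iQ_\alpha),\qquad i=1,2.
\end{equation*}
Hence $\tau(P_iQ_\alpha)\ge L^{-2}\tau(P_1P_2)$ for both $i$. By Lemma \ref{rate} i), ii), any $u_3\in B_\alpha$ satisfies
\begin{equation*}
I_{i3}(u_i,u_3)\le I_{12}(u_1,u_2)+C\lambda\log(1/\lambda),\qquad i=1,2.
\end{equation*}
Let $\lambda\to0$ and use the compactness of $J$.

For general $n$, put $E=I_{12}(u_1,u_2)$ and suppose that $u_1,\dots,u_{k-1}$ have been chosen. By convexity the sets $\{v\in J:I_{ik}(u_i,v)\le E\}$, $i<k$, are closed intervals. By the case $n=3$ any two of them intersect. So they have a common point, which we take as $u_k$.

In the rest of the proof $s=\sqrt{1-\varepsilon/2}$, so that $1-s\ge\varepsilon/4$.

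ii) The matrix $R^{(1/s^2)}$ is positive definite. Denote its functions by $I'_{kl}$. Lemma \ref{rate} iv) and the symmetry of $I_s$ give
\begin{equation}\label{minplus}
I_{kl}(u_k,u_l)=\min_{v_k,v_l\in J}\big[I'_{kl}(v_k,v_l)+D_s(v_k,u_k)+D_s(v_l,u_l)\big].
\end{equation}
Let $(v_1,v_2)$ be a minimizer for the pair $(1,2)$. Extend it to $v_1,\dots,v_n$ by applying i) to $R^{(1/s^2)}$. Put $u_k=m_s(v_k)$ for $k\ge3$, and $a_k=D_s(v_k,u_k)$ for all $k$. Then $a_k=0$ for $k\ge3$, and \eqref{minplus} gives
\begin{equation*}
I_{kl}(u_k,u_l)\le I_{12}(u_1,u_2)-a_1-a_2+a_k+a_l.
\end{equation*}
It remains to show that $a_1,a_2\ge\varepsilon\eta/8$. By \eqref{minplus}, the function
\begin{equation*}
w\mapsto I'_{12}(v_1,v_2)+a_1+D_s(v_2,w)-I_{12}(u_1,w)
\end{equation*}
is nonnegative on $J$ and vanishes at the interior point $u_2$. So $D_s(v_2,\cdot)$ and $D_{12}(u_1,\cdot)$ have the same derivative at $u_2$. Applying Lemma \ref{rate} iii) to both of them we get
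\begin{equation*}
\eta\le D_{12}(u_1,u_2)\le\frac{2a_2}{1-s}\le\frac{8a_2}\varepsilon.
\end{equation*}
The argument for $a_1$ is symmetric.

iii) The $3\times3$ matrix with correlations $\rho_{12}/s$, $\rho_{13}/s$, $\rho_{23}$ is positive definite. Indeed, it is congruent to the leading $3\times3$ block of $R$ with its first diagonal entry lowered by $\varepsilon/2$.

Put $v_1=m_s(u_1)$ and $v_j=m_{\rho_{1j}}(u_1)=m_{\rho_{1j}/s}(v_1)$ for $j=2,3$. Then $I_{\rho_{12}/s}(v_1,v_2)=I(v_1)$. By i) there is $w$ such that $I_{\rho_{13}/s}(v_1,w)\le I(v_1)$ and $I_{23}(v_2,w)\le I(v_1)$. By Lemma \ref{rate} iii) the first inequality forces $w=v_3$. The concavity of the sine gives $|v_1|\le s|u_1|$. Therefore $I_{23}(v_2,v_3)\le s^2I(u_1)$.

Also $|u_j-v_j|\le\sqrt\eta$ for $j=2,3$, and $|\rho_{23}|\le1-\varepsilon$. By Lemma \ref{rate} ii),
\begin{equation*}
\sqrt{I_{23}(u_2,u_3)}\le s\sqrt{I(u_1)}+2\sqrt{\eta/\varepsilon}\le(1-\varepsilon/8)\sqrt{I(u_1)}.
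\end{equation*}
Since $\varepsilon I(u_1)/8\ge\eta$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
\emph{Step 1: splitting an error into local pieces.} Call a signed measure on $J$ \emph{centered} if its total mass is $0$. Call a signed measure on $J^2$ centered if both its marginals are $0$. With the convention $B_{L+1}=B_L$ and $\omega_{L+1}=\omega_L$, define
\begin{equation*}
\Delta_\alpha\xi=\xi|_{B_\alpha}+\xi(B_{<\alpha})\,\omega_\alpha-\xi(B_{\le\alpha})\,\omega_{\alpha+1},\qquad1\le\alpha\le L,
\end{equation*}
where $B_{<\alpha}$ is the union of the cells preceding $B_\alpha$, and so on. The measure $\Delta_\alpha\xi$ is always centered and is carried by $B_\alpha\cup B_{\alpha+1}$. If $\xi$ is centered, then $\sum_\alpha\Delta_\alpha\xi=\xi$ by telescoping. Consequently a centered measure $\xi$ on $J^2$ is the sum of the centered measures $(\Delta_\alpha\otimes\Delta_\beta)\xi$.

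We claim that, for centered $\xi$ and $|\rho|\le q$, the densities satisfy
\begin{equation}\label{local}
\begin{aligned}
|\xi|\le\mu&\quad\Longrightarrow\quad|\Delta_\alpha\xi|\lesssim\mu(B_\alpha),\\
|\xi|\le\mu_\rho&\quad\Longrightarrow\quad|(\Delta_\alpha\otimes\Delta_\beta)\xi|\lesssim\mu_\rho(B_\alpha\times B_\beta).
\end{aligned}
\end{equation}
On centered measures we may replace $\xi(B_{<\alpha})$ and $\xi(B_{\le\alpha})$ by $-\xi(B_{\ge\alpha})$ and $-\xi(B_{>\alpha})$. On $J^2$ we may do so in each variable separately. Hence the density of $(\Delta_\alpha\otimes\Delta_\beta)\xi$ is bounded by $(1+2L)^2$ times the supremum of the density of $|\xi|$ over \emph{any one} of the four quadrants
\begin{equation*}
B_{\le\alpha}\times B_{\le\beta},\quad B_{\le\alpha}\times B_{\ge\beta},\quad B_{\ge\alpha}\times B_{\le\beta},\quad B_{\ge\alpha}\times B_{\ge\beta}.
\end{equation*}
Take $(u,v)\in B_\alpha\times B_\beta$, and choose the quadrant into which $\nabla I_\rho(u,v)$ points. By convexity and the Lipschitz bound, $I_\rho\ge I_\rho(u,v)-C\lambda$ on this quadrant. Lemma \ref{rate} i) now gives the second line of \eqref{local}. The first line is proved in the same way.

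\emph{Step 2: one dimensional marginals.} Replacing $\theta$ by $3\theta$, we may assume that $\nu$ is a probability measure. Write $\alpha(z)$ for the index of the cell containing $z$. The measure $\xi_i=\mu-\nu_iT_q$ is centered and $|\xi_i|\le\theta\mu$. Define
\begin{equation*}
\pi_i(z)=T_q(z,\cdot)+\frac{\Delta_{\alpha(z)}\xi_i}{\nu_i(B_{\alpha(z)})}.
\end{equation*}
By \eqref{local} and Lemma \ref{rate} v), $\pi_i(z)=(1+O^*(\theta))T_q(z,\cdot)$. So $\pi_i(z)$ is a probability measure if $C_1$ is large. By construction $\int\pi_i(z)\,\nu_i(dz)=\mu$.

\emph{Step 3: two dimensional marginals.} The measures
\begin{equation*}
\xi_{ij}=\mu_{q^2\rho_{ij}}-\int\pi_i(z_i)\otimes\pi_j(z_j)\,\nu(dz)
\end{equation*}
are now centered, and $|\xi_{ij}|\lesssim\theta\mu_{q^2\rho_{ij}}\lesssim\theta\mu_{\rho_{ij}}$. For $z\in J^n$ put
\begin{equation*}
\chi_{ij}(z)=\frac{(\Delta_{\alpha(z_i)}\otimes\Delta_{\alpha(z_j)})\xi_{ij}}{\nu_{ij}(B_{\alpha(z_i)}\times B_{\alpha(z_j)})}.
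\end{equation*}
As in Step 2, $|\chi_{ij}(z)|\lesssim\theta\,\pi_i(z_i)\otimes\pi_j(z_j)$ and $\int\chi_{ij}(z)\,\nu(dz)=\xi_{ij}$. Hence
\begin{equation*}
\Pi(z)=\bigotimes_k\pi_k(z_k)+\sum_{i<j}\chi_{ij}(z)\otimes\bigotimes_{k\ne i,j}\pi_k(z_k)
\end{equation*}
equals $(1+O^*(n^2\theta))\bigotimes_k\pi_k(z_k)$, and it is a probability measure if $C_1$ is large. Because $\chi_{ij}(z)$ is centered, the term containing it contributes to no two dimensional marginal except $(i,j)$. So $\int\Pi(z)\,\nu(dz)$ has the marginals $\mu_{q^2\rho_{ij}}$. Finally, $\Pi(z)$ is at total variation distance $O^*(n^2\theta)$ from $\bigotimes_kT_q(z_k,\cdot)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff} i)]
Write $p_{ij}$ for the density of $\mu_{\rho_{ij}}$. Note that $|\rho_{ij}|\le1-\varepsilon$. By \eqref{cond} we may assume that $\varepsilon/2\ge\lambda^{1/3}\ge2\lambda$.

\emph{Step 1: a solution with small absolute error.} Let $s^2=1-\varepsilon/2$. Then $q^2s^2\ge1-\varepsilon$, so $R^{(1/(q^2s^2))}$ is a correlation matrix. Let $G$ be a centered Gaussian vector with this covariance. By Proposition \ref{positive}, $\Lambda_s(g,x)>0$ for $|g|,|x|\le A:=c_0\varepsilon^2\lambda^{-1/2}/8$.

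Let $\Gamma(g)$ be the probability measure proportional to $\Lambda_s(g,x)^+\mu(dx)$. The total variation norm of $\Gamma(g)-\Lambda_s(g,\cdot)\mu$ is $\kappa(g)=2\int\Lambda_s(g,x)^-\mu(dx)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{kappa}
\kappa(g)^2\le4\|\Lambda_s(g,\cdot)\|_{L^2(\mu)}^2\big(\mu(|x|>A)+1_{\{|g|>A\}}\big).
\end{equation}
We have $\mu(|x|>A)\lesssim e^{-A^2/4}$ by \eqref{xu}, and $\frac12-\frac{s^2}{1+s^2}\ge\frac\varepsilon8$. So \eqref{L1} gives $\E\kappa(G_i)^2\lesssim e^{-\varepsilon A^2/8}$.

By \eqref{L2}, the $(i,j)$ marginal of $\sigma^0=\E\bigotimes_k\Gamma(G_k)$ differs in norm from $\mu_{\rho_{ij}/q^2}$ by at most
\begin{equation*}
\E\big[\kappa(G_i)+\kappa(G_j)+\kappa(G_i)\kappa(G_j)\big]\lesssim e^{-b/\lambda},\qquad b:=\lambda\varepsilon A^2/16=c\,\varepsilon^5.
\end{equation*}
Let $\sigma=\sigma^0T_q^{\otimes n}$. Since $T_q(u,v)\lesssim1$, the densities of its marginals satisfy
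\begin{equation}\label{sigma}
|\sigma_{ij}(u,v)-p_{ij}(u,v)|\lesssim e^{-b/\lambda},\qquad\sigma_{ijk}(u,v,w)\lesssim\sigma_{ik}(u,w).
\end{equation}

We now fix the levels
\begin{equation*}
a=\varepsilon b/4,\qquad\eta=\varepsilon^3a/256,\qquad\gamma=\varepsilon\eta/8=c\,\varepsilon^{10}.
\end{equation*}
By \eqref{cond}, $e^{-\gamma/\lambda}$ is smaller than any prescribed power of $\lambda/n$, provided $C_2$ is large. In the $(u_i,u_j)$ square consider the sets
\begin{equation*}
Q=\{I(u_i)\le a,\ I(u_j)\le a\},\quad U_{ij}=\{D_{ij}(u_i,u_j)\le\eta\},\quad U_{ji}=\{D_{ij}(u_j,u_i)\le\eta\}.
\end{equation*}
On $U_{ij}$, inequality \eqref{two} gives $I(u_j)\le(1-\varepsilon)I(u_i)+2\eta$, and $2\eta\le\varepsilon a$. So on $U_{ij}$ the condition $I(u_i)\le a$ implies $I(u_j)\le a$, and the condition $I(u_i)>a$ implies $I(u_j)<I(u_i)$. Therefore the square is the disjoint union of the four sets
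\begin{equation}\label{four}
Q\cap(U_{ij}\cup U_{ji}),\qquad U_{ij}\cap\{I(u_i)>a\},\qquad U_{ji}\cap\{I(u_j)>a\},\qquad V_{ij},
\end{equation}
where $V_{ij}$ is the complement of $U_{ij}\cup U_{ji}$. We build measures that account for $p_{ij}$ on each of them in turn.

\emph{Step 2: the centre.} Let $\nu^0$ be the restriction of $\sigma$ to the set where $I(u_k)\le a$ for all $k$. Its marginal $\nu^0_{ij}$ vanishes outside $Q$. On $Q$ we have $I_{ij}\le2a/\varepsilon=b/2$ by \eqref{two}. So \eqref{sigma} gives
\begin{equation}\label{upper}
\nu^0_{ij}\le\sigma_{ij}=\big(1+O^*(e^{-\gamma/\lambda})\big)p_{ij}\quad\text{on }Q.
\end{equation}
Let $(u_i,u_j)\in Q\cap U_{ij}$ and $k\ne i,j$. If $I(w)>a$, then \eqref{two} gives
\begin{equation*}
I_{ik}(u_i,w)-I(u_i)\ge\frac{a-(1-\varepsilon)I(u_i)}{2-\varepsilon}\ge\frac{\varepsilon a}2.
\end{equation*}
By both parts of \eqref{sigma},
\begin{align*}
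(\sigma_{ij}-\nu^0_{ij})(u_i,u_j)&\le\sum_{k\ne i,j}\int_{\{I(w)>a\}}\sigma_{ijk}(u_i,u_j,w)\,\omega(dw)\\
&\lesssim n\big(e^{-(I(u_i)+\varepsilon a/2)/\lambda}+e^{-b/\lambda}\big).
\end{align*}
On the other hand, $e^{-(I(u_i)+\eta)/\lambda}\lesssim p_{ij}(u_i,u_j)$. Both $\varepsilon a/2-\eta$ and $b-a-\eta$ exceed $\gamma$. Treating $U_{ji}$ in the same way, we get
\begin{equation}\label{centre}
\nu^0_{ij}=\big(1+O^*(ne^{-\gamma/\lambda})\big)p_{ij}\quad\text{on }Q\cap(U_{ij}\cup U_{ji}).
\end{equation}

\emph{Step 3: one rare coordinate.} For each $i$ define a measure $\nu^i$ as follows. The coordinate $u_i$ is distributed according to the restriction of $\mu$ to $\{I>a\}$. Given $u_i$, the other coordinates are independent, and $u_j$ has the law $T_{\rho_{ij}}(u_i,\cdot)$ conditioned on $\{D_{ij}(u_i,\cdot)\le\eta\}$. By Lemma \ref{rate} i) the conditioning event has probability $1-O^*(e^{-\eta/\lambda})$. Thus
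\begin{equation}\label{star}
\nu^i_{ij}=\big(1+O^*(e^{-\gamma/\lambda})\big)\,p_{ij}\,1_{U_{ij}\cap\{I(u_i)>a\}}.
\end{equation}
Now let $j,k\ne i$. The conditional densities of $u_j$ and $u_k$ are $\lesssim1$. By Proposition \ref{extend} iii), $\nu^i$ is carried by points with $I(u_i)\ge I_{jk}(u_j,u_k)+\eta$. Integrating over $u_i$ we obtain
\begin{equation}\label{star2}
\nu^i_{jk}\lesssim e^{-\gamma/\lambda}p_{jk}\qquad(j,k\ne i).
\end{equation}

\emph{Step 4: a rare pair.} For $i<j$ let $d_{ij}=(p_{ij}-\nu^0_{ij})^+1_{V_{ij}}$. Consider a rectangle $B_\alpha\times B_\beta$ that meets $V_{ij}$ in a set of positive measure. Choose in this set a point $(u_i^*,u_j^*)$ interior to $J^2$, and extend it to $u^*\in J^n$ by Proposition \ref{extend} ii). Form the product measure
\begin{equation*}
d_{ij}|_{B_\alpha\times B_\beta}\otimes\bigotimes_{k\ne i,j}\omega_{\alpha(u_k^*)},
\end{equation*}
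where $\alpha(u)$ is the index of the cell of $u$. For $\{k,l\}\ne\{i,j\}$, its $(k,l)$ marginal is carried by the rectangle containing $(u_k^*,u_l^*)$. There its density is
\begin{equation*}
\lesssim e^{-I_{ij}(u_i^*,u_j^*)/\lambda}\le e^{-\gamma/\lambda}e^{-I_{kl}(u_k^*,u_l^*)/\lambda}\lesssim e^{-\gamma/\lambda}p_{kl}.
\end{equation*}
Let $\nu^{ij}$ be the sum of these measures over all such rectangles. There are at most $L^2$ of them, so
\begin{equation}\label{pair}
\nu^{ij}_{ij}=d_{ij},\qquad\nu^{ij}_{kl}\lesssim e^{-\gamma/\lambda}p_{kl}\quad\text{for }\{k,l\}\ne\{i,j\}.
\end{equation}

\emph{Step 5: conclusion.} Put
\begin{equation*}
\nu=\nu^0+\sum_i\nu^i+\sum_{i<j}\nu^{ij}.
\end{equation*}
On the first three sets in \eqref{four} we use \eqref{centre} and \eqref{star}. On $V_{ij}$ we have $\nu^0_{ij}+d_{ij}=\max(\nu^0_{ij},p_{ij})$, and we use \eqref{upper}. The remaining contributions, fewer than $n^2$ in number, are bounded by \eqref{star2} and \eqref{pair}. Hence, almost everywhere on $J^2$,
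\begin{equation*}
\nu_{ij}=\big(1+O^*(n^2e^{-\gamma/\lambda})\big)p_{ij}.
\end{equation*}
If $C_2$ is large, Proposition \ref{stable} applies and yields a $q$-Normal law with matrix $R^{(q^2)}$.

\emph{Step 6: the limit.} Fix $n$ and $\varepsilon$, and let $q\to1$ and $R\to R_0$. Both $\nu$ and $\sigma$ dominate $\nu^0$, and all three masses tend to $1$. So the law just constructed is at total variation distance $o(1)$ from
\begin{equation*}
\sigma T_q^{\otimes n}=\E\bigotimes_k\big(\Gamma(G_k)T_{q^2}\big).
\end{equation*}
Let $g$ stay in a compact set. By \eqref{L1} and \eqref{kappa}, the function $d\Gamma(g)/d\mu-\Lambda_s(g,\cdot)$ is bounded in $L^2(\mu)$ and tends to $0$ in $L^1(\mu)$, hence also in $L^{4/3}(\mu)$. For fixed $m$ the polynomial $H_m(\cdot|q)$ is bounded in $L^4(\mu)$. Therefore the integral of $H_m(\cdot|q)$ against $\Gamma(g)T_{q^2}$ tends to $s^mH_m(g)$, uniformly in $g$. This limit is the integral of $H_m$ against $N(sg,1-s^2)$.

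By the method of moments, $\Gamma(g_q)T_{q^2}\to N(sg,1-s^2)$ whenever $g_q\to g$. Since $G$ converges in law to $N(0,R_0^{(1/s^2)})$, our laws converge to $N(0,R_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff} ii)]
First let $\lambda\le\lambda_0$. Let $R$ be any correlation matrix, let $G\sim N(0,R)$, and let $s\le\min(1/4,c_0/24)$. Since $|x|\le3\lambda^{-1/2}$ on $S(q)$, Proposition \ref{positive} shows that $\Lambda_s(g,\cdot)>0$ on all of $S(q)$ when $|g|\le A:=c_0/(8s\sqrt\lambda)$. Put $\bar G_k=G_k1_{\{|G_k|\le A\}}$. Then
\begin{equation*}
\nu=\E\bigotimes_k\big(\Lambda_s(\bar G_k,\cdot)\mu\big)
\end{equation*}
is a probability measure.

By \eqref{global}, and \eqref{integral} with $z_0=g$, we have $|\Lambda_s(g,x)|\le e^{C/\lambda+s^2g^2}$. So by \eqref{L2} the density of $\nu_{ij}$ with respect to $\mu\otimes\mu$ differs from $M_{s^2\rho_{ij}}$ by at most
\begin{equation*}
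e^{C/\lambda}\,\E\big[e^{2s^2G_1^2}1_{\{|G_1|>A\}}\big]\le e^{C/\lambda-A^2/4}.
\end{equation*}
By Lemma \ref{rate} i), $M_{s^2\rho_{ij}}\ge e^{-C/\lambda}$. Thus the relative error is at most $\exp((C-cs^{-2})/\lambda)$. This is less than $\lambda^{C_1}n^{-2}$ if we take $s^2=c/(1+t)$ with $c$ small. By Proposition \ref{stable}, $R^{(q^2s^2)}$ is $q$-admissible. Hence $1-\varepsilon_n(q)\ge q^2s^2\ge c/(1+t)$.

Now let $0\le q\le q_0:=e^{-\lambda_0}$. On $S(q)$ we have $|\varphi_m(\cdot|q)|\le K^m$, where $K=1+2/\sqrt{1-q_0}$. With $s_0=1/(2K^2)$, the expression
\begin{equation*}
\sum_{m\ge0}s_0^m\,\varphi_m(y|q_0)\varphi_m(x|q)\,f_N(x|q)\,dx
\end{equation*}
is therefore a Markov kernel from $S(q_0)$ to $S(q)$. Applied to each coordinate, it turns a $q_0$-Normal law with matrix $R$ into a $q$-Normal law with matrix $R^{(s_0^2)}$. So $1-\varepsilon_n(q)\ge s_0^2(1-\varepsilon_n(q_0))\ge c/(1+t)$.
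\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
Put $h=1-q$.

i) For $x\in\mathbb R^3$ let $s=x_1+x_2+x_3$. Let $w$ be uniformly distributed on the simplex $\{w_i\ge0,\ \sum w_i=1\}$, and define the polynomials
\begin{equation*}
P_k(x)=s^2\,\E_w|x-sw|^{2k},\qquad k=0,1,2.
\end{equation*}
The points $x-sw$ fill a triangle of area proportional to $s^2$. It consists of the points $y$ of the plane $\sum y_i=0$ for which the numbers $x_i-y_i$ all have the same sign. Hence $P_k(x)$ is a constant multiple of
\begin{equation*}
\int_{\{\sum y_i=0\}}|y|^{2k}\Big(1+\sum_{i<j}\sgn(x_i-y_i)\sgn(x_j-y_j)\Big)\,dy.
\end{equation*}
The bracket is the nonnegative expression in Bell's inequality. For bounded $x$ we may integrate over a fixed large disc, so $P_k$ is locally a sum of functions of two variables. Therefore none of its monomials contains all three variables.

Let $X$ have a $q$-Normal law with the given matrix. It follows that $\E P_k(X)$ is a fixed polynomial in $(h,\varepsilon)$. This polynomial vanishes at $h=\varepsilon=0$, where it is an expectation for a Gaussian vector with $s=0$. So $\E P_2(X)\le C(h+\varepsilon)$. Also $\E P_0(X)=3\varepsilon$. Since $\E_w|w|^2=1/2$, we have
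\begin{equation*}
6P_1(x)=6s^2|x|^2-s^4=5\sum_ix_i^4+8\sum_{i\ne j}x_i^3x_j+6\sum_{i<j}x_i^2x_j^2,
\end{equation*}
and \eqref{mom} gives $\E P_1(X)=\frac34h+O(\varepsilon)$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\big(\tfrac34h+O(\varepsilon)\big)^2\le\E P_0(X)\,\E P_2(X)\le C\varepsilon(h+\varepsilon).
\end{equation*}
This forces $\varepsilon\ge ch$.

ii) Suppose that $0<\varepsilon\le1/2$ and that all $n\times n$ correlation matrices $R\succeq\varepsilon\,\Id$ are $q$-admissible. Taking direct sums with an identity matrix, we see that the same holds for smaller matrices. In particular $\varepsilon\ge ch$ by i).

Put $r=1-\varepsilon$ and $d=\lceil C_3/h\rceil$, where $C_3$ is a large absolute constant. For an integer $k\in[2,d]$ let
\begin{equation*}
Z=\{z\in\mathbb Z^d:0<\|z\|_1\le k\},\qquad|Z|\le\binom{2d+k}k\le(9d/k)^k.
\end{equation*}
Let $\ell=d^{C_4}|Z|^2$, where $C_4$ is a large integer. We claim that
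\begin{equation}\label{claim}
n\ge\ell|Z|\quad\Longrightarrow\quad\varepsilon\ge chk.
\end{equation}

If $n\ge\ell|Z|$, there is a $q$-Normal vector $(X_{z,i})_{z\in Z,\,i\le\ell}$ in which two distinct coordinates $X_{z,i}$, $X_{z',j}$ have correlation $r\langle z,z'\rangle/(|z||z'|)$. Define
\begin{equation*}
A_z=\frac{|z|}\ell\sum_iX_{z,i},\qquad B_z=\frac{|z|^2}\ell\sum_i(X_{z,i}^2-1).
\end{equation*}
These variables have mean $0$, and $|z|^2+B_z-A_z^2\ge0$. By \eqref{mom},
\begin{equation}\label{cov}
\begin{aligned}
\E A_zA_{z'}&=r\langle z,z'\rangle+\delta_{zz'}(1-r)|z|^2/\ell,\\
\E B_zB_{z'}&=(1+q)\big(r^2\langle z,z'\rangle^2+\delta_{zz'}(1-r^2)|z|^4/\ell\big).
\end{aligned}
\end{equation}

Let $e_1,\dots,e_d$ be the standard basis. Define a random vector $Y$ and random symmetric matrices $W$, $V$ by
\begin{gather*}
Y_a=A_{e_a},\qquad W_{aa}=B_{e_a},\qquad W_{ab}=\tfrac14(B_{e_a+e_b}-B_{e_a-e_b})\quad(a<b),\\
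V=\Id+W-YY^T.
\end{gather*}
Apart from the terms with $1/\ell$, the covariances \eqref{cov} are multiples of the Gram matrices of the vectors $z$ and of the tensors $z\otimes z$. Hence $A_z-\langle Y,z\rangle$ and $B_z-z^TWz$ have $L^2$ norms at most $d^C\ell^{-1/2}$. Also $|X_{z,i}|\le2\sqrt d$. Comparing $z^TVz$ with $|z|^2+B_z-A_z^2$, we find that $\Theta=\max_{z\in Z}(z^TVz)^-$ satisfies
\begin{equation}\label{theta}
\E\big[\Theta\|Y\|_1^2\big]\le|Z|\,d^C\ell^{-1/2}\le1.
\end{equation}

Given $Y\ne0$, let $z$ be the sum of $k$ independent vectors, each equal to $\sgn(Y_a)e_a$ with probability $|Y_a|/\|Y\|_1$. Then $z\in Z$. Averaging the inequality $z^TVz\ge-\Theta$ gives
\begin{equation*}
k(k-1)\,Y^TVY+k\|Y\|_1\sum_aV_{aa}|Y_a|\ge-\Theta\|Y\|_1^2.
\end{equation*}
We have $V_{aa}\ge0$ and $\|Y\|_1|Y_a|\le\frac12(|Y|^2+dY_a^2)$. With \eqref{theta} this yields
\begin{equation}\label{key}
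-(k-1)\,\E[Y^TVY]\le\tfrac12\E\big[|Y|^2\tr V\big]+\tfrac d2\sum_a\E[V_{aa}Y_a^2]+1.
\end{equation}

We estimate the three expectations. By \eqref{cov},
\begin{equation*}
rd\le\E|Y|^2\le d,\qquad\E\tr W^2\le\tfrac12(1+q)r^2d^2+Cd,\qquad\operatorname{Var}(\tr W)\le2d.
\end{equation*}
First, $Y^TWY\le\frac12(\tr W^2+|Y|^4)$ and $\E|Y|^4\ge r^2d^2$. So, for $C_3$ large,
\begin{equation*}
\E[Y^TVY]\le\E|Y|^2+\tfrac12\E\tr W^2-\tfrac12\E|Y|^4\le Cd-\tfrac14hr^2d^2\le-hd^2/32.
\end{equation*}
Second,
\begin{align*}
\E\big[|Y|^2\tr V\big]&=\E|Y|^2\,(d-\E|Y|^2)+\operatorname{Cov}(|Y|^2,\tr W)-\operatorname{Var}(|Y|^2)\\
&\le\varepsilon d^2+\tfrac14\operatorname{Var}(\tr W)\le\varepsilon d^2+d.
\end{align*}
Third, write $X_i=X_{e_a,i}$. Then $V_{aa}=\ell^{-1}\sum_i(X_i-Y_a)^2$ and $Y_a^2\le2X_i^2+2(X_i-Y_a)^2$. By Jensen's inequality,
\begin{equation*}
\E[V_{aa}Y_a^2]\le\frac2{\ell^2}\sum_{i\ne j}\E\big[(X_i-X_j)^2X_i^2+(X_i-X_j)^4\big]\le C\varepsilon,
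\end{equation*}
because by \eqref{mom} each expectation is a polynomial in $(q,r)$ that vanishes at $r=1$.

Since $1\le d\le hd^2\le C\varepsilon d^2$, inequality \eqref{key} gives $(k-1)hd^2\le C\varepsilon d^2$. This proves \eqref{claim}.

As $(9d/k)^k\ge d$, the condition in \eqref{claim} holds whenever $\log n\ge C_5k\log(9d/k)$, where $C_5=C_4+3$. Let $k$ be the largest integer in $[2,d]$ with this property, and let $k=1$ if there is none. In either case $\varepsilon\ge chk\ge ck/d$. If $k=d$, then $\varepsilon\ge c$. Otherwise put $y=(k+1)/d$, so that $y\le\min(1,C\varepsilon)$. By the maximality of $k$,
\begin{equation*}
t=h\log n\le Cy\log(9/y).
\end{equation*}
In particular $t\le C\sqrt y$, so $\log(9/y)\le C\log(2+1/t)$. Hence $\varepsilon\ge cy\ge ct/\log(2+1/t)$.

iii) Take $a_{ij}$ and $R$ from Lemma \ref{known} iv), and suppose that $X$ is $q$-Normal with matrix $R^{(1-\varepsilon)}$. Since $|X_i|\le2/\sqrt h$,
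\begin{equation*}
(1-\varepsilon)\sum_{i<j}a_{ij}\rho_{ij}=\E\sum_{i<j}a_{ij}X_iX_j\le\frac4h\max_{x\in[-1,1]^n}\sum_{i<j}a_{ij}x_ix_j.
\end{equation*}
Therefore $1-\varepsilon\le C/(h\log n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMN} N. Alon, K. Makarychev, Y. Makarychev and A. Naor, Quadratic forms on graphs, \emph{Invent. Math.} 163 (2006), 499--522.

\bibitem{vBD} P. van Beek and R. Dechter, On the minimality and global consistency of row-convex constraint networks, \emph{J. ACM} 42 (1995), 543--561.

\bibitem{Bell} J. S. Bell, On the Einstein Podolsky Rosen paradox, \emph{Physics} 1 (1964), 195--200.

\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher, $q$-Gaussian processes: non-commutative and classical aspects, \emph{Comm. Math. Phys.} 185 (1997), 129--154.

\bibitem{Bryc1} W. Bryc, Stationary random fields with linear regressions, \emph{Ann. Probab.} 29 (2001), 504--519.

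\bibitem{Bryc2} W. Bryc, Classical versions of $q$-Gaussian processes: conditional moments and Bell's inequality, \emph{Comm. Math. Phys.} 219 (2001), 259--270.

\bibitem{CW} M. Charikar and A. Wirth, Maximizing quadratic programs: extending Grothendieck's inequality, \emph{Proc. 45th IEEE Symposium on Foundations of Computer Science} (2004), 54--60.

\bibitem{GKZ} N. A. Gladkov, A. V. Kolesnikov and A. P. Zimin, The multistochastic Monge--Kantorovich problem, arXiv:2008.07926.

\bibitem{GNV} A. Goel, V. Narovlansky and H. Verlinde, Semiclassical geometry in double-scaled SYK, arXiv:2301.05732.

\bibitem{Ismail} M. E. H. Ismail, \emph{Classical and Quantum Orthogonal Polynomials in One Variable}, Cambridge University Press, 2005.

\bibitem{Kellerer} H. G. Kellerer, Verteilungsfunktionen mit gegebenen Marginalverteilungen, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 3 (1964), 247--270.

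\bibitem{Kibble} W. F. Kibble, An extension of a theorem of Mehler's on Hermite polynomials, \emph{Proc. Cambridge Philos. Soc.} 41 (1945), 12--15.

\bibitem{KV} V. K. B. Kota and M. Vyas, Statistical nuclear spectroscopy with $q$-normal and bivariate $q$-normal distributions and $q$-Hermite polynomials, arXiv:2201.12509.

\bibitem{NRT} A. Nemirovski, C. Roos and T. Terlaky, On maximization of quadratic form over intersection of ellipsoids with common center, \emph{Math. Program.} 86 (1999), 463--473.

\bibitem{Slepian} D. Slepian, On the symmetrized Kronecker power of a matrix and extensions of Mehler's formula for Hermite polynomials, \emph{SIAM J. Math. Anal.} 3 (1972), 606--616.

\bibitem{Sz1} P. J. Szab\l owski, Multidimensional $q$-Normal and related distributions -- Markov case, arXiv:0911.0109.

\bibitem{Sz2} P. J. Szab\l owski, Towards a $q$-analogue of the Kibble--Slepian formula in 3 dimensions, arXiv:1011.4929.

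\bibitem{Sz3} P. J. Szab\l owski, On three dimensional multivariate version of $q$-Normal distribution and probabilistic interpretations of Askey--Wilson, Al-Salam--Chihara and $q$-ultraspherical polynomials, arXiv:1712.04250.

\bibitem{WWW} B. Wang, R. Wang and Y. Wang, Compatible matrices of Spearman's rank correlation, \emph{Statist. Probab. Lett.} 151 (2019), 67--72.

\bibitem{WZ} R. Wang and Z. Zhang, The exact dimensional threshold for Spearman rank-correlation compatibility, arXiv:2609.16278.

\end{thebibliography}

\end{document}
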